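\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\up}{\overline{\eta}}
\newcommand{\low}{\underline{\eta}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{The exact region of Chatterjee's rank correlation\\ and the copula correlation ratio}
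\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Chatterjee's rank correlation $\xi$ measures how much a predictor changes the law of the rank of a response, and the copula correlation ratio $\eta$ measures how much it changes the mean. We determine the set of all pairs $(\xi,\eta)$, for which only bounds were known. Its upper boundary consists of infinitely many polynomial arcs that touch the parabola $\eta=2\xi-\xi^2$ at $\xi=1-1/n$. Its lower boundary is zero up to $\xi=\frac14$ and is given by elliptic integrals beyond this point. On both curved boundaries we find all extremal copulas. The proofs treat $\xi$ as a spectral risk functional of the conditional laws and construct explicit Lagrange multipliers for the marginal constraint. A multiplier argument also yields the missing lower boundary of the region of $\xi$ and Spearman's footrule. As an application we obtain the asymptotic joint range of the Kruskal--Wallis and the $k$-sample Cram\'er--von Mises statistic.
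\end{abstract}

\section{Introduction}

Let $Y$ be a random variable with continuous distribution function $F_Y$, let $V=F_Y(Y)$ be its rank, and let $X$ be a random vector. Two standard ways to quantify what $X$ says about $Y$ are
\begin{equation}\label{eq:def}
\xi=6\int_0^1\Var\bigl(\P(V\le t\mid X)\bigr)\,\dd t\qquad\text{and}\qquad\eta=12\Var\bigl(\E(V\mid X)\bigr).
\end{equation}
The first is the measure of \citet{DSS2013}, known as Chatterjee's rank correlation \citep{Chatterjee2021,AzadkiaChatterjee2021}. The second is the copula correlation ratio \citep{Sungur2005,ShihEmura2021}, the share of the variance of $V$ that is explained by $X$. In sensitivity analysis they are the Cram\'er--von Mises index \citep{GKL2018} and the Sobol' index \citep{Sobol2001} of the ranked output. Both equal one if and only if $Y$ is a function of $X$, but $\eta$ can vanish for dependent variables. It is therefore natural to ask how much explained variance a given value of $\xi$ guarantees, and how much it permits. \citet{AnsariRockel2026} obtained bounds; to our knowledge the exact answer has remained open. We give it here.

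Our starting point is an idea of \citet{Siburg2026}. He regards conditional distributions as random objects with a prescribed mean, identifies dependence measures as spectral risk functionals, expresses them through Lorenz diagrams, and obtains exact bounds by a pointwise Lagrange argument. In his bounds $\xi$ is compared with a functional that is linear in the rearranged copula. The ratio $\eta$ is quadratic, like $\xi$ itself, so we have to optimise a difference of two convex functionals. We therefore take as the unknown the distribution of the random conditional law of $V$, in which both measures are linear. A multiplier for the constraint that $V$ is uniform then reduces each boundary to an inequality for a single probability measure. The main work is to find the multipliers.

\paragraph{Main results.}
\emph{(i) The upper boundary.} Every $\xi\in[0,1)$ has a unique representation
\begin{equation}\label{eq:param}
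\xi=1-\frac1n+\frac{s^2(3-2s)}{n(n+1)},\qquad n\in\{1,2,\dots\},\ s\in[0,1),
\end{equation}
and the largest possible value of $\eta$ is
\begin{equation}\label{eq:upper}
\up(\xi):=2\xi-\xi^2-\frac{4s^3(1-s)^3}{n^2(n+1)^2}.
\end{equation}
It is attained by a predictor with at most $2n$ values (Theorem~\ref{thm:upper}).

\emph{(ii) The lower boundary.} The smallest possible value $\low(\xi)$ of $\eta$ is zero if and only if $\xi\le\frac14$. For larger $\xi$ it is given by the explicit curve \eqref{eq:lower}, and the extremal conditional laws have at most two atoms (Theorem~\ref{thm:lower}).

\emph{(iii) The exact region.} All pairs between the two boundaries occur. On the curved parts of the boundary the distribution of the conditional law is unique (Theorem~\ref{thm:region}). We deduce the sharp bounds for $\eta-\xi$ (Corollary~\ref{cor:ineq}) and the exact region of Spearman's footrule and Spearman's $\rho$ for conditionally independent and identically distributed pairs (Corollary~\ref{cor:iid}).

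\emph{(iv) Spearman's footrule.} We also determine the smallest footrule of a copula with given $\xi$, which completes the region studied by \citet{Rockel2025}. The boundary is expressed through the solution of a linear integral equation, and in closed form for $\xi\ge0.31$ (Theorem~\ref{thm:footrule}).

\emph{(v) An application.} After normalisation, the Cram\'er--von Mises and the Kruskal--Wallis statistic of any $k$ samples without ties form a point of the $(\xi,\eta)$ region, and these points are dense in it (Corollary~\ref{cor:tests}).

\paragraph{Related work.}
If $V'$ is a copy of $V$ that is conditionally independent of $V$ given $X$, then $\xi$ and $\eta$ are Spearman's footrule and Spearman's $\rho$ of $(V,V')$; see \citet{ShihEmura2021} and \citet{Fuchs2024}. The region of these two concordance measures over all copulas was determined by \citet{KokolStopar2024} (lower boundary) and \citet{AnsariRockel2026} (upper boundary). The latter paper applies it to $\xi$ and $\eta$ and is the work closest to ours. That region ignores the conditional independence of $V$ and $V'$ and is larger than the true one (Remark~\ref{rem:compare}). The bound $\eta\le2\xi$, which is Jensen's inequality, and the attainability of the point $(\frac14,0)$ are elementary, and we do not claim them as new.

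Exact regions of $\xi$ and a linear functional of the copula are known for Spearman's $\rho$ \citep{AnsariRockel2025}, Blest's coefficient \citep{Rockel2026} and Blomqvist's $\beta$ \citep{OrendayRockel2026}. Our upper boundary is the envelope, over all spectra, of the normalised bounds of \citet[Theorem~4.4]{Siburg2026}; see Remark~\ref{rem:envelope}. For the footrule, \citet{Rockel2025} found the upper boundary, a lower bound, and copulas that come close to this bound.

We use several classical tools. Lorenz diagrams as descriptions of risk go back at least to \citet{OgryczakRuszczynski2002}. The inequality $\eta\le2\xi-\xi^2$ alone follows from the comparison of Gini's mean difference with the standard deviation \citep{Glasser1962}. The correction term in \eqref{eq:upper} comes from Kantorovich duality on a circle, for which see \citet{DSS2010}. The splitting into two-point laws in Section~\ref{sec:lower} is the one used in Skorokhod's embedding, and the problem it leads to is related to the martingale transport problem of \citet{HobsonKlimmek2015}, in which both marginals are fixed.

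\section{Preliminaries}\label{sec:prelim}

\subsection{Conditional laws as random measures}

For a probability measure $\mu$ on $[0,1]$ we write $q_\mu$ for its quantile function, $m(\mu)$ for its mean, $\Var(\mu)$ for its variance, and
\begin{equation}\label{eq:gini}
\Gamma(\mu):=\iint|v-v'|\,\mu(\dd v)\,\mu(\dd v')=2\int_0^1\mu([0,t])\,\mu((t,1])\,\dd t=2\int_0^1(2p-1)\,q_\mu(p)\,\dd p
\end{equation}
for Gini's mean difference. By the last expression, $m+\frac12\Gamma$ is the spectral risk measure with linear spectrum.

Let $(U,V)$ be distributed according to a copula $C$, and let $\mu_u$ be the conditional law of $V$ given $U=u$. Put $L_t:=\mu_U([0,t])=\partial_1C(U,t)$ and $R:=m(\mu_U)$. Then
\[
\xi(C)=6\int_0^1\Var(L_t)\,\dd t,\qquad\eta(C)=12\Var(R),
\]
and our object is the set $\Reg:=\{(\xi(C),\eta(C)):C\text{ a copula}\}$. As usual, $\Pi$, $M$ and $W$ are the independence, the comonotone and the countermonotone copula.

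The mean of the random measure $\mu_U$ is Lebesgue measure on $[0,1]$. Conversely, every random probability measure with this mean has the distribution of $\mu_U$ for some copula, because every Borel probability measure on a Polish space is an image of the uniform law. This applies to the conditional law of $V$ given $X$ in \eqref{eq:def}. Hence our results on $\Reg$ hold for predictors of any dimension, continuous or not.

\begin{definition}
Two copulas are \emph{equivalent}, written $C\simeq D$, if their random measures $\mu_U$ have the same distribution.
\end{definition}

Equivalent copulas have the same $\xi$ and the same $\eta$, so extremal copulas can be unique only up to equivalence.

\begin{lemma}\label{lem:basic}
For every copula $C$,
\begin{equation}\label{eq:risk}
1-\xi(C)=3\,\E\,\Gamma(\mu_U),\qquad1-\eta(C)=12\,\E\Var(\mu_U).
\end{equation}
The set $\Reg$ is convex, and $\xi(C)=1$ if and only if $\eta(C)=1$.
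\end{lemma}

\begin{proof}
From $\E L_t=t$ we get $\E[L_t(1-L_t)]=t(1-t)-\Var(L_t)$, and \eqref{eq:gini} gives the first identity. The second is the decomposition $\frac1{12}=\Var(R)+\E\Var(\mu_U)$. Both right-hand sides in \eqref{eq:risk} are linear in the distribution of $\mu_U$, and the admissible distributions form a convex set. Both vanish if and only if $\mu_U$ is almost surely a Dirac measure.
\end{proof}

\subsection{The Lorenz diagram of a conditional law}

\citet[Theorem~3.1 and Corollary~3.2]{Siburg2026} compares the energy, the area and the height of the Lorenz diagrams of the variables $L_t$. We make the same comparisons for the conditional laws of $V$.

\begin{lemma}[Energy, area and height]\label{lem:lorenz}
Let $\mu$ be a probability measure on $[0,1]$ with mean $m$.
\begin{enumerate}
\item[\textup{(a)}] For every $w>0$,
\[
12\int_0^1\bigl(q_\mu(p)-m-w(p-\tfrac12)\bigr)^2\,\dd p=12\Var(\mu)-6w\,\Gamma(\mu)+w^2 .
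\]
\item[\textup{(b)}] $\Gamma(\mu)\ge\int|v-m|\,\mu(\dd v)$, with equality if and only if $\mu$ is supported on at most two points.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $h(p):=\int_0^p(m-q_\mu)$ is concave and vanishes at $0$ and $1$. Integration by parts and \eqref{eq:gini} give
\[
\int_0^1(h')^2=\Var(\mu),\qquad\int_0^1h=\int_0^1(p-\tfrac12)\,q_\mu(p)\,\dd p=\tfrac14\Gamma(\mu),\qquad\max h=\tfrac12\int|v-m|\,\mu(\dd v).
\]
Part (a) follows by expanding the square. By concavity $\int_0^1h\ge\frac12\max h$, with equality if and only if $h$ has at most two linear pieces. This is (b).
\end{proof}

\section{The upper boundary}\label{sec:upper}

By Lemma~\ref{lem:lorenz}(a), uniform laws have the smallest variance for a given mean difference. One would therefore like all conditional laws to be uniform on intervals of a common length $w$. Such laws can be mixed to Lebesgue measure on $[0,1]$ only if $1/w$ is an integer. The obstruction is visible modulo $w$, and we shall see that its cost on the circle $\mathbb R/w\mathbb Z$ is the only loss.

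\subsection{Window copulas}

Fix an integer $n\ge1$ and $s\in[0,1)$, and put
\begin{equation}\label{eq:abw}
a:=\frac{s}{n+1},\qquad b:=\frac{1-s}{n},\qquad w:=a+b .
\end{equation}
Since $(n+1)a+nb=1$, we can divide $[0,1]$ into consecutive intervals $I_0,\dots,I_{2n}$ of lengths $a,b,a,\dots,b,a$. Let $c_j:=n+1$ for even $j$ and $c_j:=n$ for odd $j$. For $0\le j<2n$ let $\nu_j$ be the measure with density $c_j$ on $I_j$, density $c_{j+1}$ on $I_{j+1}$, and no mass elsewhere. It gives mass $s$ to an interval of length $a$ and mass $1-s$ to an adjacent interval of length $b$. Define weights
\[
\pi_{2i}:=\frac{n-i}{n(n+1)},\qquad\pi_{2i+1}:=\frac{i+1}{n(n+1)},\qquad i=0,\dots,n-1,
\]
and $\pi_{-1}:=\pi_{2n}:=0$. Then $\pi_{j-1}+\pi_j=1/c_j$ for $0\le j\le2n$, so that $\sum_j\pi_j\nu_j$ is Lebesgue measure.

\begin{definition}
The \emph{window copula} $A_{n,s}$ has the conditional laws $\nu_0,\dots,\nu_{2n-1}$ on consecutive intervals of $u$ with lengths $\pi_0,\dots,\pi_{2n-1}$.
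\end{definition}

In particular $A_{n,0}$ is the ordinal sum of $n$ copies of $\Pi$ of equal size.

\subsection{Transport on a circle}

\begin{theorem}[Upper boundary]\label{thm:upper}
Let $n\ge1$ and $s\in[0,1)$, and let $a,b,w$ be as in \eqref{eq:abw}.
\begin{enumerate}
\item[\textup{(a)}] For every copula $C$,
\begin{equation}\label{eq:supportUp}
\bigl(1-\eta(C)\bigr)-2w\bigl(1-\xi(C)\bigr)+w^2\;\ge\;a^2b^2,
\end{equation}
with equality if and only if $C\simeq A_{n,s}$.
\item[\textup{(b)}] The value $\xi:=\xi(A_{n,s})$ is given by \eqref{eq:param}. Every copula with $\xi(C)=\xi$ satisfies $\eta(C)\le\up(\xi)$, with equality if and only if $C\simeq A_{n,s}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) \emph{Step 1 (a transport cost).} Let $T$ be uniform on $(0,1)$ and independent of $U$. We realise $V$ as $q_{\mu_U}(T)$ and put $Z:=R+w(T-\frac12)$. By Lemma~\ref{lem:lorenz}(a) and \eqref{eq:risk}, the left-hand side of \eqref{eq:supportUp} equals $12\,\E(V-Z)^2$. Given $U$, the variable $Z$ is uniform on an interval of length $w$. Hence, for every copula,
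\begin{equation}\label{eq:periodic}
\E f(Z)=\frac1w\int_0^wf\qquad\text{for all continuous $w$-periodic }f.
\end{equation}

\emph{Step 2 (the multiplier).} Let $k$ be the continuous $w$-periodic function on $\mathbb R$ with $k(0)=-ab/2$, slope $b$ on $[0,a]$ and slope $-a$ on $[a,w]$. On each $I_j$ it runs linearly between the values $\pm ab/2$, so it has mean zero and mean square $a^2b^2/12$ there. In particular $K(v):=2\int_0^vk$ is $w$-periodic. The function $g(v):=v+k(v)$ has the slopes $1+b=(n+1)w$ and $1-a=nw$. It is thus an increasing homeomorphism of $\mathbb R$, with slope $c_jw$ on $I_j$.

For $z\in\mathbb R$, the function $v\mapsto(v-z)^2+K(v)$ has derivative $2(g(v)-z)$, so its unique minimiser on $\mathbb R$ is $g^{-1}(z)$. The minimal value $\widetilde K(z)$ is continuous and $w$-periodic in $z$. Using \eqref{eq:periodic} and the uniformity of $V$ we obtain
\begin{equation}\label{eq:dual}
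\E(V-Z)^2\;\ge\;\E\widetilde K(Z)-\E K(V)=\frac1w\int_0^w\widetilde K-\int_0^1K=:\gamma .
\end{equation}
The constant $\gamma$ does not depend on $C$, and equality holds if and only if $Z=g(V)$ almost surely.

\emph{Step 3 (attainment).} Since $g'=c_jw$ on $I_j$, the image of $\nu_j$ under $g$ has density $1/w$ on an interval, which must have length $w$. Its midpoint is $\int g\,\dd\nu_j=m(\nu_j)$, because $\int k\,\dd\nu_j=0$. Comparing quantile functions gives $g(q_{\nu_j}(p))=m(\nu_j)+w(p-\frac12)$. Thus $Z=g(V)$ whenever $C\simeq A_{n,s}$, and therefore $\gamma=\E k(V)^2=a^2b^2/12$. This proves \eqref{eq:supportUp}, with equality for these copulas.

\emph{Step 4 (uniqueness).} Suppose that equality holds, so that $g(V)=R+w(T-\frac12)$. Then $\mu_U$ is the image under $g^{-1}$ of the uniform law on $[R-\frac w2,R+\frac w2]$, and its distribution is determined by that of $R$. By the independence of $R$ and $T$,
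\[
\E e^{\mathrm iyR}\cdot\frac{\sin(wy/2)}{wy/2}=\int_0^1e^{\mathrm iyg(v)}\,\dd v,\qquad y\ne0 .
\]
This determines the characteristic function of $R$ outside a discrete set, and by continuity everywhere. Hence $C\simeq A_{n,s}$.

(b) All $\nu_j$ have the same mean difference, and \eqref{eq:risk} gives
\[
1-\xi=s^2a+(1-s)^2b+3s(1-s)(a+b)=\frac{s^2(3-2s)}{n+1}+\frac{1-s^2(3-2s)}{n}.
\]
This is \eqref{eq:param}, and it shows that $1-\xi-w=(1-2s)\,ab$. For $\xi(C)=\xi$, inequality \eqref{eq:supportUp} therefore reads
\[
1-\eta(C)\ge(1-\xi)^2-(1-\xi-w)^2+a^2b^2=(1-\xi)^2+4s(1-s)\,a^2b^2=1-\up(\xi).\qedhere
\]
\end{proof}

\begin{remark}[The envelope of the spectral bounds]\label{rem:envelope}
For a stochastically increasing copula and a spectrum $\phi$, the functional $N_\phi\kappa_\phi$ of \citet[Proposition~4.3]{Siburg2026} equals $\E[(\phi(U)-1)(\frac12-R)]$. The Cauchy--Schwarz inequality and Theorem~\ref{thm:upper} give, for $\xi(C)<1$,
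\[
12\,\bigl(N_\phi\kappa_\phi(C)\bigr)^2\big/\norm{\phi-1}_{L^2}^2\;\le\;\eta(C)\;\le\;\up(\xi(C)).
\]
By Step~3, $A_{n,s}$ is stochastically increasing. If $A_{n,s}\ne\Pi$, it gives equality throughout for the step spectrum defined by $\phi(U)=2(1-R)$. Thus Theorem~\ref{thm:upper} identifies the best spectrum for each value of $\xi$. The copulas $A_{1,s}$ already occur in the proof of \citet[Corollary~3.2]{Siburg2026}, where they serve a different purpose.
\end{remark}

\section{The lower boundary}\label{sec:lower}

We now want the conditional variances to be large for a given mean difference. Lemma~\ref{lem:lorenz}(b) leads to laws with two atoms, and it remains to decide which points are paired, and with which weights.

\subsection{Reduction to two points}

\begin{lemma}\label{lem:two}
Let $\lambda>0$, and let $f\colon[0,1]\to[0,\infty)$ be a continuous function such that
\begin{equation}\label{eq:feasible}
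(y-x)(y-x-\lambda)\le\bigl(f(x)+f(y)\bigr)^2\qquad\text{for }0\le x<y\le1 .
\end{equation}
Then every probability measure $\mu$ on $[0,1]$ satisfies
\[
\Lambda(\mu):=\int f^2\,\dd\mu-\Var(\mu)+\tfrac\lambda2\,\Gamma(\mu)\ge0 .
\]
Equality holds exactly in the following two cases:
\begin{enumerate}
\item[\textup{(a)}] $\mu=\delta_x$ with $f(x)=0$;
\item[\textup{(b)}] $\mu=p\delta_x+(1-p)\delta_y$, where $0<p<1$, the pair $x<y$ gives equality in \eqref{eq:feasible}, and $pf(x)=(1-p)f(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Lambda(\delta_x)=f(x)^2$. For $\mu=p\delta_x+(1-p)\delta_y$ and $d=y-x>0$ we have $\Var(\mu)=p(1-p)d^2$ and $\Gamma(\mu)=2p(1-p)d$, so that
\[
\Lambda(\mu)=\bigl(pf(x)-(1-p)f(y)\bigr)^2+p(1-p)\Bigl(\bigl(f(x)+f(y)\bigr)^2-d(d-\lambda)\Bigr).
\]
This proves the lemma for laws supported on at most two points.

Let $\mu$ be any other law, with mean $m$, and put $\varphi(v):=f(v)^2-(v-m)^2+\frac\lambda2|v-m|$. By Lemma~\ref{lem:lorenz}(b), $\Lambda(\mu)>\int\varphi\,\dd\mu$, whereas $\int\varphi\,\dd\nu=\Lambda(\nu)\ge0$ for every law $\nu$ with mean $m$ on at most two points. Now $\mu$ is a mixture of such laws: with $c:=\int(v-m)_+\,\mu(\dd v)>0$,
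\[
\mu=\mu(\{m\})\,\delta_m+\frac1c\int_{[0,m)}\int_{(m,1]}\bigl((y-m)\,\delta_x+(m-x)\,\delta_y\bigr)\,\mu(\dd y)\,\mu(\dd x).
\]
Hence $\int\varphi\,\dd\mu\ge0$ and $\Lambda(\mu)>0$.
\end{proof}

\subsection{Two-branch copulas}

Fix $\alpha\ge0$. For $\theta\in[0,\frac\pi2]$ let $S(\theta):=\sin\theta+\cos\theta$ and $\Delta(\theta):=\sqrt{\alpha^2+S(\theta)^2}$, and put
\begin{equation}\label{eq:constants}
J_\alpha:=\frac12\int_0^{\pi/2}\frac{S^2}{\Delta}\,\dd\theta,\qquad r=r_\alpha:=\frac1{\alpha+\sqrt{1+\alpha^2}+J_\alpha},\qquad t_\alpha:=r_\alpha J_\alpha .
\end{equation}
The number $J_\alpha$ decreases in $\alpha$ from $J_0=1$, so $t_\alpha$ decreases strictly from $t_0=\frac12$. Define
\[
x(\theta):=r\int_0^\theta\frac{S(\vartheta)\sin\vartheta}{\Delta(\vartheta)}\,\dd\vartheta,\qquad y(\theta):=1-r\int_\theta^{\pi/2}\frac{S(\vartheta)\cos\vartheta}{\Delta(\vartheta)}\,\dd\vartheta .
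\]
Since $S$ and $\Delta$ are symmetric about $\frac\pi4$, the functions $x$ and $y$ are increasing bijections from $[0,\frac\pi2]$ onto $[0,t_\alpha]$ and $[1-t_\alpha,1]$, respectively. Moreover
\begin{equation}\label{eq:distance}
y(\theta)-x(\theta)=r\bigl(\alpha+\Delta(\theta)\bigr),
\end{equation}
because both sides have derivative $rSS'/\Delta$ and agree at $\theta=0$ by the choice of $r$. Let
\[
\sigma_\theta:=\frac{\sin\theta}{S(\theta)}\,\delta_{x(\theta)}+\frac{\cos\theta}{S(\theta)}\,\delta_{y(\theta)} .
\]

Consider the random measure that equals $\delta_v$, $v\in[t_\alpha,1-t_\alpha]$, with probability $\dd v$, and $\sigma_\theta$, $\theta\in(0,\frac\pi2)$, with probability $rS^2\Delta^{-1}\,\dd\theta$. The measures $\sigma_\theta$ then carry the mass $x'(\theta)\,\dd\theta$ to $x(\theta)$ and the mass $y'(\theta)\,\dd\theta$ to $y(\theta)$. Hence the mean of the random measure is Lebesgue measure on $[0,1]$.

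\begin{definition}
A \emph{two-branch copula} $B_\alpha$ is a copula for which $\mu_U$ has the distribution just described.
\end{definition}

By \eqref{eq:risk} and \eqref{eq:distance}, the values $\xi_\alpha:=\xi(B_\alpha)$ and $\eta_\alpha:=\eta(B_\alpha)$ are
\begin{equation}\label{eq:lower}
\xi_\alpha=1-3r^2\int_0^{\pi/2}\frac{\alpha+\Delta}{\Delta}\,\sin2\theta\,\dd\theta,\qquad
\eta_\alpha=1-6r^3\int_0^{\pi/2}\frac{(\alpha+\Delta)^2}{\Delta}\,\sin2\theta\,\dd\theta .
\end{equation}
As $\Delta^2=1+\alpha^2+\sin2\theta$, these are elliptic integrals. For $\alpha=0$ we have $r=\frac12$ and $(\xi_0,\eta_0)=(\frac14,0)$.

\begin{theorem}[Lower boundary]\label{thm:lower}
\leavevmode
\begin{enumerate}
\item[\textup{(a)}] For every $\alpha>0$ and every copula $C$,
\begin{equation}\label{eq:supportLow}
\eta(C)-\eta_\alpha\;\ge\;4\alpha r_\alpha\bigl(\xi(C)-\xi_\alpha\bigr),
\end{equation}
with equality if and only if $C\simeq B_\alpha$.
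\item[\textup{(b)}] The map $\alpha\mapsto\xi_\alpha$ is an increasing bijection from $[0,\infty)$ onto $[\frac14,1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) \emph{Step 1 (the multiplier).} Let $\lambda:=2\alpha r$, and define a continuous function $f$ by
\[
f(x(\theta)):=r\cos\theta,\qquad f(y(\theta)):=r\sin\theta,\qquad f:=0\ \text{ on }[t_\alpha,1-t_\alpha].
\]
The function $D(c):=\frac\lambda2+\sqrt{\lambda^2/4+c^2}$ is increasing and strictly convex on $[0,\infty)$. Condition \eqref{eq:feasible} for a pair $v<v'$ is equivalent to
\begin{equation}\label{eq:feasibleD}
v'-v\le D\bigl(f(v)+f(v')\bigr),
\end{equation}
and the cases of equality are the same. We claim that \eqref{eq:feasibleD} holds, with equality exactly for the pairs $(x(\theta),y(\theta))$.

\emph{Step 2 (feasibility).} Fix $\theta$ and let
\[
\Psi(\vartheta):=D(r\cos\theta+r\sin\vartheta)-y(\vartheta)+x(\theta),\qquad\vartheta\in[0,\tfrac\pi2].
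\]
By \eqref{eq:distance}, $\Psi(\theta)=0$. Since $D'(rS)=S/\Delta$, we have
\[
\Psi'(\vartheta)=r\cos\vartheta\,\bigl(D'(r\cos\theta+r\sin\vartheta)-D'(r\cos\vartheta+r\sin\vartheta)\bigr),
\]
which has the sign of $\vartheta-\theta$ for $\vartheta<\frac\pi2$. Hence $\Psi(\vartheta)>0$ for $\vartheta\ne\theta$. This proves the claim when $v\le t_\alpha$ and $v'\ge1-t_\alpha$.

For any other pair put $z:=\min\{v,t_\alpha\}$ and $z':=\max\{v',1-t_\alpha\}$. Since $f$ vanishes at $t_\alpha$ and $1-t_\alpha$, we have $f(z)\le f(v)$ and $f(z')\le f(v')$. Therefore
\[
v'-v<z'-z\le D\bigl(f(z)+f(z')\bigr)\le D\bigl(f(v)+f(v')\bigr),
\]
which completes the proof of the claim.

\emph{Step 3 (integration).} Lemma~\ref{lem:two} and \eqref{eq:risk} give
\[
0\le12\,\E\Lambda(\mu_U)=12\int_0^1f^2-1+2\lambda+\bigl(\eta(C)-2\lambda\,\xi(C)\bigr).
\]
Equality holds if and only if $\mu_U$ is almost surely of the form $\delta_v$ with $v\in[t_\alpha,1-t_\alpha]$ or $\sigma_\theta$ with $\theta\in(0,\frac\pi2)$. Indeed, the condition on the weights in Lemma~\ref{lem:two}(b) reads $p\cos\theta=(1-p)\sin\theta$. Thus $B_\alpha$ minimises $\eta-2\lambda\xi$, which is \eqref{eq:supportLow}.

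For any minimiser, the mass of $V$ in $(0,t_\alpha)$ comes only from the lower atoms of the laws $\sigma_\theta$, and the mass in $[t_\alpha,1-t_\alpha]$ only from the Dirac measures. Since $V$ is uniform and $x$ is injective, this determines the distributions of $\theta$ and of $v$. Hence $C\simeq B_\alpha$.

(b) The map is continuous, $\xi_0=\frac14$, and $0<1-\xi_\alpha\le6r_\alpha^2\to0$ as $\alpha\to\infty$. It therefore suffices to prove injectivity. Suppose that $\xi_{\alpha'}=\xi_\alpha$ with $\alpha'<\alpha$. Then $\eta_{\alpha'}\le\eta_\alpha$, by (a) for the parameter $\alpha'$ if $\alpha'>0$, and by $\eta_0=0$ otherwise. Now (a) for the parameter $\alpha$ gives $B_{\alpha'}\simeq B_\alpha$. This is impossible, because the probability $1-2t_\alpha$ that $\mu_U$ is a Dirac measure is strictly increasing in $\alpha$.
\end{proof}

\section{The exact region}\label{sec:region}

We complete the definition of the two boundary functions by
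\[
\low(\xi):=0\ \text{ for }0\le\xi\le\tfrac14,\qquad\low(\xi_\alpha):=\eta_\alpha\ \text{ for }\alpha>0,\qquad\low(1):=\up(1):=1 .
\]

\begin{theorem}[Exact region]\label{thm:region}
We have
\[
\Reg=\bigl\{(\xi,\eta):\ 0\le\xi\le1,\ \low(\xi)\le\eta\le\up(\xi)\bigr\}.
\]
Each point $(\xi,\up(\xi))$ with $0\le\xi<1$ and each point $(\xi,\low(\xi))$ with $\frac14<\xi<1$ determines the copula up to equivalence.
\end{theorem}

\begin{proof}
The bounds and the uniqueness follow from Theorems~\ref{thm:upper} and \ref{thm:lower}, from $\eta\ge0$, and, for $\xi=1$, from Lemma~\ref{lem:basic}. The set $\Reg$ is convex and contains the points given by $\Pi=A_{1,0}$, by $M$, and by all $A_{n,s}$ and $B_\alpha$. It therefore contains both graphs and everything between them.
\end{proof}

\begin{corollary}[Sharp inequalities]\label{cor:ineq}
Let $C$ be a copula.
\begin{enumerate}
\item[\textup{(a)}] $\xi(C)\ge1-\sqrt{1-\eta(C)}$, with equality if and only if $\xi(C)=1$ or $C\simeq A_{n,0}$ for some $n$.
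\item[\textup{(b)}] Let $\alpha_*$ be the unique solution of $3\alpha=\sqrt{1+\alpha^2}+J_\alpha$. Then
\[
\eta_{\alpha_*}-\xi_{\alpha_*}\le\eta(C)-\xi(C)\le\tfrac14,
\]
with equality if and only if $C\simeq B_{\alpha_*}$ and $C\simeq A_{2,0}$, respectively.
\item[\textup{(c)}] If $\xi(C)>\frac14$, then $\eta(C)>0$. With $c_0:=\sqrt2\log(1+\sqrt2)-1$,
\[
\low(\xi)\sim\frac4{3c_0}\,\bigl(\xi-\tfrac14\bigr)^2\qquad\text{as }\xi\downarrow\tfrac14 .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The correction term in \eqref{eq:upper} vanishes only for $s=0$.

(b) The upper bound follows from (a), since $\eta-\xi\le\xi-\xi^2$. The function $3\alpha-\sqrt{1+\alpha^2}-J_\alpha$ increases strictly from $-2$ to $\infty$, and at its zero $4\alpha r_\alpha=1$. Now apply \eqref{eq:supportLow}.

(c) If $\eta(C)=0$, then $R=\frac12$, and Lemma~\ref{lem:lorenz}(b) gives $1-\xi(C)\ge3\,\E|V-\frac12|=\frac34$. As $\alpha\to0$ we have $\Delta=S+O(\alpha^2)$ and $1/r=2+\alpha+O(\alpha^2)$. Since $\sin2\theta/S=S-1/S$ has integral $1-c_0$, formula \eqref{eq:lower} yields $\xi_\alpha=\frac14+\frac34c_0\alpha+O(\alpha^2)$. The convex function $\low$ has a supporting line of slope $4\alpha r_\alpha\sim\frac8{3c_0}(\xi_\alpha-\frac14)$ at $\xi_\alpha$, and integration gives the claim.
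\end{proof}

Numerically, $\alpha_*\approx0.70$ and $\xi_{\alpha_*}-\eta_{\alpha_*}\approx0.32$.

For uniform variables $V,V'$, Spearman's footrule is $\psi=1-3\,\E|V-V'|$ and Spearman's rank correlation is $\rho=1-6\,\E(V-V')^2$.

\begin{corollary}[Conditionally independent pairs]\label{cor:iid}
The set of values $(\psi,\rho)$ of pairs of uniform variables that are conditionally independent and identically distributed is $\Reg$.
\end{corollary}

\begin{proof}
The common conditional law $\mu$ is an arbitrary random probability measure whose mean is Lebesgue measure. We have $\E|V-V'|=\E\,\Gamma(\mu)$ and $\E(V-V')^2=2\,\E\Var(\mu)$, so the claim follows from \eqref{eq:risk}.
\end{proof}

\begin{remark}[Comparison with earlier bounds]\label{rem:compare}
Over all copulas with $\psi=\frac12$, the range of $\rho$ is $[\frac49\sqrt6-1,\frac56]\approx[0.09,0.83]$; see \citet{KokolStopar2024} and \citet{AnsariRockel2026}. The inequality $\eta\le2\xi$ adds nothing at this point. By Theorem~\ref{thm:region}, the true range of $\eta$ at $\xi=\frac12$ is $[\low(\frac12),\frac34]\approx[0.18,0.75]$.
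\end{remark}

\section{Spearman's footrule}\label{sec:footrule}

We now compare $\xi(C)$ with the footrule of $C$ itself,
\[
\psi(C)=1-3\,\E|U-V|=6\int_0^1\!\!\int_0^1\mathbf 1\{u\le t\}\,\partial_1C(u,t)\,\dd u\,\dd t-2\in[-\tfrac12,1].
\]
\citet{Rockel2025} showed that $\psi\le\sqrt\xi$, with equality for the mixtures of $\Pi$ and $M$. For the lower boundary, minimising pointwise in $(u,t)$ fails, since the minimiser jumps downwards at $t=u$. As before, we have to optimise one conditional law at a time. In a suitable coordinate the optimal laws turn out to be uniform outside a gap of fixed length.

\subsection{Gap copulas}

Fix $\ell>0$. We extend a function $H$ on $[0,1]$ by $0$ to the left and by $1$ to the right, and consider the system
\begin{equation}\label{eq:system}
G(x)=x-\int_{x-\ell}^xH\quad(0\le x\le1+\ell),\qquad H(p)=\frac1\ell\int_p^{p+\ell}G\quad(0\le p\le1).
\end{equation}
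Eliminating $G$ gives the linear integral equation
\begin{equation}\label{eq:fredholm}
H(p)+\int_0^1\Bigl(1-\frac{|p-p'|}\ell\Bigr)_+H(p')\,\dd p'=p+\frac\ell2-\frac{(p+\ell-1)_+^2}{2\ell},\qquad0\le p\le1 .
\end{equation}

\begin{lemma}\label{lem:fredholm}
Equation \eqref{eq:fredholm} has a unique continuous solution $H$ on $[0,1]$. It is nondecreasing with values in $[0,1]$, and $G$ is a continuous distribution function on $[0,1+\ell]$.
\end{lemma}

\begin{proof}
The nondecreasing $1$-Lipschitz functions from $[0,1]$ to $[0,1]$ form a compact convex set in the uniform norm. For $H$ in this set, the first equation in \eqref{eq:system} defines a function with $G(0)=0$, $G(1+\ell)=1$ and $G'(x)=1-H(x)+H(x-\ell)\in[0,1]$ almost everywhere. The average of $G$ in the second equation thus lies in the same set, and it depends continuously on $H$. Schauder's theorem gives a solution. It is unique because the triangular kernel in \eqref{eq:fredholm} is positive semidefinite.
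\end{proof}

Let $P(u):=\inf\{p\ge0:H(p)\ge u\}\in[0,1]$. Given $U=u$, let $Z$ be uniform on the set $[0,1+\ell]\setminus(P(u),P(u)+\ell)$. The density of $Z$ is $1-H(x)+H(x-\ell)$, so $V:=G(Z)$ is uniform. We call the copula $E_\ell$ of $(U,V)$ the \emph{gap copula}. We have $H(P(u))=u$, except that $P(u)=0$ for $u<H(0)$ and $P(u)=1$ for $u>H(1)$. In all three cases \eqref{eq:system} gives
\begin{equation}\label{eq:between}
G(P(u))\le u\le G(P(u)+\ell).
\end{equation}

The conditional quantile of $V$ at level $p$ is $G(p)\le u$ for $u>H(p)$, and $G(p+\ell)\ge u$ for $u<H(p)$. Using \eqref{eq:gini}, \eqref{eq:risk} and $\E|U-V|=2\,\E(V-U)_+$, we find
\begin{equation}\label{eq:gapvalues}
\begin{aligned}
\xi(E_\ell)&=1-6\int_0^1(2p-1)\bigl(H(p)\,G(p+\ell)+(1-H(p))\,G(p)\bigr)\,\dd p,\\
\psi(E_\ell)&=1-3\int_0^1H(p)\bigl(2G(p+\ell)-H(p)\bigr)\,\dd p .
\end{aligned}
\end{equation}

\subsection{The smallest footrule}

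\begin{theorem}\label{thm:footrule}
\leavevmode
\begin{enumerate}
\item[\textup{(a)}] For every $\ell>0$ and every copula $C$,
\begin{equation}\label{eq:strong}
\xi(C)+2\ell\,\psi(C)\ge\xi(E_\ell)+2\ell\,\psi(E_\ell)+6\norm{\partial_1C-\partial_1E_\ell}_{L^2}^2 .
\end{equation}
\item[\textup{(b)}] For $\ell\ge1$, with $\beta:=(2\ell)^{-1/2}$ and $\tau:=\tanh\beta$,
\[
\xi(E_\ell)=\tfrac18+\tfrac38\bigl(\tau/\beta-\tau^2\bigr),\qquad\psi(E_\ell)=-\tfrac12+\tfrac38\bigl(\beta\tau-\beta^2(1-\tau^2)\bigr).
\]
\item[\textup{(c)}] Every $\xi\in(0,\frac12)$ equals $\xi(E_\ell)$ for some $\ell$, and $E_\ell$ is then the only copula that minimises $\psi$ at this value of $\xi$. Put $\underline\psi(\xi):=\psi(E_\ell)$, and let $\underline\psi(0):=0$ and $\underline\psi:=-\frac12$ on $[\frac12,1]$. Then the set of pairs $(\xi(C),\psi(C))$ is
\[
\bigl\{(\xi,\psi):\ 0\le\xi\le1,\ \underline\psi(\xi)\le\psi\le\sqrt\xi\bigr\}.
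\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The multiplier is $g(t):=\max\{x\in[0,1+\ell]:G(x)\le t\}$. Fix $u$, write $P=P(u)$, and let $F$ and $\widetilde F$ be the conditional distribution functions of $V$ given $U=u$ under $E_\ell$ and under $C$. Then $F=g-\min\{(g-P)_+,\ell\}$, so that
\[
e(t):=F(t)+\ell\,\mathbf 1\{u\le t\}-g(t)=\int_P^{P+\ell}\bigl(\mathbf 1\{u\le t\}-\mathbf 1\{G(x)\le t\}\bigr)\,\dd x .
\]
Thus $e\le0$ on $[0,u)$, $e\ge0$ on $[u,1]$, and $\int_0^1e=\ell\,(H(P)-u)$ by \eqref{eq:system}. By \eqref{eq:between}, $e$ vanishes outside $[G(P),G(P+\ell))$, and on this interval $F=P$. Since $\widetilde F$ is nondecreasing,
\[
\int_0^1e\,(\widetilde F-F)\,\dd t=\int_0^1e\,(\widetilde F-P)\,\dd t\ge\ell\,\bigl(\widetilde F(u)-P\bigr)\bigl(H(P)-u\bigr)\ge0 .
\]
The last step holds because $H(P)>u$ only if $P=0$, and $H(P)<u$ only if $P=1$. Now let $u$ vary. For each $t$ the difference $\widetilde F-F$ has integral zero in $u$, so $\iint g\,(\widetilde F-F)=0$. Since $\xi(C)=6\iint\widetilde F^2-2$, it follows that
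\[
\xi(C)+2\ell\,\psi(C)-\xi(E_\ell)-2\ell\,\psi(E_\ell)=6\iint(\widetilde F-F)^2+12\iint e\,(\widetilde F-F),
\]
and \eqref{eq:strong} is proved.

(b) For $\ell\ge1$ and $p\in[0,1]$ we have $G(p)=p-\int_0^pH$ and $G(p+\ell)=1-\int_p^1H$. The system \eqref{eq:system} is invariant under $(H,G)\mapsto(1-H(1-\cdot),\,1-G(1+\ell-\cdot))$, so by uniqueness $h:=H-\frac12$ is odd about $\frac12$. Hence
\[
G(p+\ell)+G(p)=p+\tfrac12,\qquad G(p+\ell)-G(p)=\ell\,h'(p).
\]
This gives $\ell h''=2h$ and $\ell h'(0)=\frac12$, that is, $h(p)=\beta\sinh(\beta(2p-1))/(2\cosh\beta)$. Now \eqref{eq:gapvalues} becomes
\[
\frac{1-\xi}6=\frac1{12}+\ell\Bigl(h(1)^2-\int_0^1h^2\Bigr),\qquad\frac{1-\psi}3=\frac14+\int_0^1p\,h(p)\,\dd p-\int_0^1h^2+\ell\,h(1).
\]
It remains to insert $h(1)=\frac12\beta\tau$, $\int_0^1p\,h(p)\,\dd p=\frac14(1-\tau/\beta)$ and $\int_0^1h^2=\frac18(\beta\tau-\beta^2(1-\tau^2))$.

(c) Apply \eqref{eq:strong} to $C=E_{\ell'}$, exchange $\ell$ and $\ell'$, and add. This gives $12\norm{\partial_1E_\ell-\partial_1E_{\ell'}}_{L^2}^2\le3|\ell-\ell'|$, so the curve $\ell\mapsto(\xi(E_\ell),\psi(E_\ell))$ is continuous. The choice $C=\Pi$ gives $6\norm{\partial_1\Pi-\partial_1E_\ell}_{L^2}^2\le\ell$, so the curve tends to $(0,0)$ as $\ell\to0$. By (b) it tends to $(\frac12,-\frac12)$ as $\ell\to\infty$. Together with (a) and the bounds $-\frac12\le\psi\le\sqrt\xi$, this proves the first statement and one inclusion.

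The point $(\frac12,-\frac12)$ is attained by the uniform law on the two off-diagonal squares of side $\frac12$. By continuity of the two boundary curves, for every point $(\xi,\psi)$ of the stated set there is a copula $C$ with $\psi(C)=\psi$ and $\xi(C)\le\xi$. The copula $C'$ of $(U,U+c\bmod1)$ has $\xi(C')=1$ and $\psi(C')=1-6c(1-c)$, which equals $\psi$ for a suitable $c\in[0,\frac12]$. Along the segment from $C$ to $C'$ the footrule is constant and $\xi$ is continuous, so $(\xi,\psi)$ is attained.
\end{proof}

Part (b) describes the boundary for $\xi\ge\xi(E_1)\approx0.309$. For smaller $\xi$ it is determined by \eqref{eq:fredholm} and \eqref{eq:gapvalues}, and we do not have a single closed formula.

\section{Application: rank tests for several samples}\label{sec:tests}

Consider $N$ distinct observations in $k$ nonempty groups of sizes $n_1,\dots,n_k$. Let $\bar r_i$ be the mean rank and $F_i$ the empirical distribution function of group $i$, and let $F$ be the pooled empirical distribution function. The statistic of \citet{KruskalWallis1952} and the Cram\'er--von Mises statistic of \citet{Kiefer1959} are
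\[
Q_{\mathrm{KW}}=\frac{12}{N(N+1)}\sum_{i=1}^kn_i\Bigl(\bar r_i-\frac{N+1}2\Bigr)^2,\qquad Q_{\mathrm{CM}}=\sum_{i=1}^kn_i\int(F_i-F)^2\,\dd F .
\]
The first compares only the mean ranks, whereas the second compares the whole distributions. Theorem~\ref{thm:region} determines how far they can disagree.

\begin{corollary}\label{cor:tests}
For every such data set,
\[
\Bigl(\frac{6\,Q_{\mathrm{CM}}}N-\frac{k-1}{N^2},\ \frac{(N+1)\,Q_{\mathrm{KW}}}{N^2}\Bigr)\in\Reg .
\]
As $k$, $N$ and the data vary, these points are dense in $\Reg$.
\end{corollary}

\begin{proof}
With probability $n_i/N$, let $\mu_U$ be the uniform law on the union of the intervals $(\frac{j-1}N,\frac jN]$, where $j$ runs through the ranks of group $i$. This law has mean $(\bar r_i-\frac12)/N$, so $\eta$ is the second coordinate. Put $d_j:=L_{j/N}-j/N$. Then $d_0=d_N=0$, $\sum_j\E d_j^2=Q_{\mathrm{CM}}$ and $\sum_j\E(d_j-d_{j-1})^2=(k-1)/N$. Since $L_t$ is linear between the points $j/N$,
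\[
\xi=\frac1N\sum_{j=1}^N\E\bigl[3d_j^2+3d_{j-1}^2-(d_j-d_{j-1})^2\bigr],
\]
which is the first coordinate.

For the density, draw $N$ independent points from a copula $C$ and group the values of $V$ by the dyadic interval of length $2^{-m}$ that contains $U$. By the Glivenko--Cantelli theorem, as $N\to\infty$ the point in the statement converges almost surely to the pair \eqref{eq:def} for the predictor $X=\lceil2^mU\rceil$. By martingale convergence this pair tends to $(\xi(C),\eta(C))$ as $m\to\infty$.
\end{proof}

\section*{Statement on AI use}

This paper, including its proofs, was produced by the AI assistant Claude (Anthropic). The decimal values are approximations given for orientation, and no proof depends on them.

\end{document}
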